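\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RS}{\hat{\mathbb{C}}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\M}{\mathscr{M}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\til}{\tilde}

\title[Density of holonomy fibers in moduli space]{Density of holonomy fibers in moduli space\\ via the hypergeometric equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

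\begin{abstract}
Let $S$ be a closed oriented surface of genus at least two. Baba and Gupta proved that the projective structures on $S$ with a given non-elementary, liftable holonomy have dense image in moduli space. We give a short proof, which glues solutions of the hypergeometric equation along a fixed pants decomposition. It uses neither grafting nor the dynamics of the Teichm\"uller flow.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus $g\geq 2$ with universal cover $\til S$. A \emph{(complex) projective structure} on $S$ is specified by a homomorphism $\rho\colon\pi_1(S)\to\PSL$, its \emph{holonomy}, together with a $\rho$-equivariant orientation-preserving local diffeomorphism $\til S\to\RS$, its \emph{developing map}. Pulling back the complex structure of $\RS$ makes $S$ a Riemann surface. Thus the space $\P$ of marked projective structures maps to Teichm\"uller space, and from there to moduli space:
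\[
\P\xrightarrow{\ p\ }\T\longrightarrow\M .
\]

Write $\P_\rho\subset\P$ for the \emph{holonomy fiber}, the set of structures with holonomy $\rho$. We call $\rho$ \emph{non-elementary} if its image preserves no point and no pair of points of $\mathbb H^3\cup\RS$. By Gallo, Kapovich and Marden \cite{GKM}, $\P_\rho$ is nonempty exactly when $\rho$ is non-elementary and lifts to $\SL$. The purpose of this paper is a short proof of the following.

\begin{theorem}[Baba--Gupta \cite{BG}]\label{t:main}
If $\rho\colon\pi_1(S)\to\PSL$ is non-elementary and lifts to $\SL$, then the image of $\P_\rho$ in $\M$ is dense.
\end{theorem}

The Fuchsian case is due to Gupta \cite{Gupta1}. The proof in \cite{BG}, the only one we know for general $\rho$, starts from a structure provided by \cite{GKM}. Using Thurston coordinates and nearly circular traintracks, it approximates a grafting ray by $2\pi$-graftings of that structure. The ray is dense in $\M$ because it is asymptotic to a Teichm\"uller ray \cite{Gupta1,Gupta2} and the Teichm\"uller flow is ergodic \cite{Masur}.

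We instead fix the Riemann surface to be approximated, and write down developing maps that are nearly holomorphic on it up to Dehn twists. This gives a more precise statement, in which $d_\T$ is the Teichm\"uller distance.

\begin{theorem}\label{t:twist}
For $\rho$ as in Theorem \ref{t:main}, there is a pants decomposition $M$ of $S$ with the following property. For every $X\in\T$ and all large integers $n$, there are $C_n\in\P_\rho$ and a product $T_n$ of powers of Dehn twists along the loops of $M$ such that
\[
d_\T\bigl(T_n\cdot p(C_n),\,X\bigr)=O(1/n).
\]
\end{theorem}

Since $T_n\cdot p(C_n)$ and $p(C_n)$ are the same point of $\M$, Theorem \ref{t:main} follows at once.

The proof quotes three results, stated in \S\ref{s:prelim}: the existence of a Schottky pants decomposition for $\rho$, the existence of Jenkins--Strebel differentials, and the Vogt--Fricke theorem on traces. The first is Part A of \cite{GKM}. It involves no conformal structure, and \cite{BG} also depends on it, through the nonemptiness of $\P_\rho$. We do not assume that nonemptiness; it comes out of the construction. On the other hand, we do not recover the approximation of grafting rays obtained in \cite{BG}.

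The plan of building a projective structure on each pair of pants and then joining the pieces is that of \cite{GKM}. Plumbing of projective thrice-punctured spheres goes back to Kra \cite{Kra}; see also \cite{MS}. The link between Strebel differentials and equations with large exponents is familiar from WKB analysis \cite{HN,HK}. In particular, F{\i}rat \cite{Firat1,Firat2} defines local coordinates by quotients of hypergeometric solutions and argues that they tend to Strebel coordinates as the exponents tend to infinity along the imaginary axis. Proposition \ref{p:pants} is a statement of this kind for exponents with bounded imaginary part, and we prove it directly. What we add is the observation that, for such exponents, Dehn twists remove the mismatch between neighboring pants up to a bounded error.

\medskip
\noindent\textbf{Outline of the proof of Theorem \ref{t:twist}.}
A Jenkins--Strebel differential on $X$ gives a flat cylinder around each loop of $M$, with a coordinate $\zeta\in\C/\Z$ and a circumference $c$. On each pair of pants, $\rho$ is the monodromy of a hypergeometric equation. Its exponents $\theta$ may be changed by even integers, and we take $\theta=nc+O(1)$. On either side of the loop, the developing map is then $\exp(2\pi i\theta\zeta+O(1))$ up to a M\"obius transformation (\S\ref{s:pants}). The two sides differ by a multiplicative constant $\kappa$, over which we have no control. However, a Dehn twist changes $\log\kappa$ by $2\pi i\theta$, and $\Z+\Z\theta$ is a lattice independent of $n$. So after twisting, the mismatch in the exponent is $O(1)$. This is a displacement of $O(1/n)$ in $\zeta$, which a cutoff function removes (\S\ref{s:proof}).

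\section{Preliminaries}\label{s:prelim}

\subsection{Schwarzian derivatives}
Let $\Sch_xf=(f''/f')'-\frac12(f''/f')^2$ denote the Schwarzian derivative with respect to a coordinate $x$. If $V$ is holomorphic on a simply connected domain, the solutions of $\Sch_xf=V$ are the quotients of two independent solutions of $u''+\frac12Vu=0$. They are locally injective holomorphic maps to $\RS$, and any two differ by postcomposition with a M\"obius transformation. In another coordinate $z$,
\begin{equation}\label{e:chain}
(\Sch_zf)\,dz^2=(\Sch_xf)\,dx^2+(\Sch_zx)\,dz^2 .
\end{equation}

\subsection{Representations of pairs of pants}

\begin{theorem}[{\cite[Part A]{GKM}}; see {\cite[Theorem 1.4]{LF}}]\label{t:GKM}
If $\rho$ is non-elementary and lifts to $\SL$, then there is a multiloop $M$ cutting $S$ into pairs of pants $P$ such that $\rho$ maps each $\pi_1(P)$ isomorphically onto a Schottky group.
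\end{theorem}

Le Fils \cite{LF} showed that, without the lifting hypothesis, the only exceptions are the pentagon representations in genus two. These do not lift; see also \cite[\S2.2]{DLS}. We need only two consequences of Theorem \ref{t:GKM}: $\rho(\ell)$ is loxodromic for each loop $\ell$ of $M$, and no $\rho(\pi_1(P))$ fixes a point of $\RS$.

\begin{theorem}[Vogt, Fricke; see {\cite[Theorem A]{Goldman}}]\label{t:Fricke}
Suppose that two representations of the free group $\langle\gamma_1,\gamma_2\rangle$ in $\SL$ have the same traces on $\gamma_1$, $\gamma_2$ and $\gamma_1\gamma_2$. If one of them is irreducible, then they are conjugate.
\end{theorem}

\subsection{Jenkins--Strebel differentials}

\begin{theorem}[{\cite{HM}, \cite[Theorem 21.1]{Strebel}}]\label{t:JS}
On a closed Riemann surface, take finitely many disjoint, essential, pairwise non-isotopic simple loops, and assign a positive number to each. Then there is a holomorphic quadratic differential whose regular horizontal trajectories are closed and sweep out disjoint flat cylinders, one in the isotopy class of each loop, with the assigned numbers as heights.
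\end{theorem}

\section{Projective structures on pairs of pants}\label{s:pants}

\subsection{A regular singular point with large exponent}
The following lemma is the only estimate on differential equations that we need.

\begin{lemma}\label{l:ODE}
Given $\alpha\in\C\setminus\R$, $B>0$ and $0<r<R$, there is $K>0$ with the following property. Let $\theta\in\alpha+\Z$ with $|\theta|\ge K$, and let $b$ be holomorphic on $|z|<R$ with $b(0)=0$ and $|b|\le B|\theta|$. Then the equation
\begin{equation}\label{e:ODE}
z^2u''=\Bigl(\frac{\theta^2-1}{4}+b(z)\Bigr)u
\end{equation}
has two independent solutions whose quotient is $z^\theta e^{\phi(z)}$, where $\phi$ is holomorphic on $|z|<r$ and $|\phi|,|\phi'|\le K$.
\end{lemma}

\begin{proof}
After rescaling $z$ we may assume $R=1$. Then $b=\sum_{j\ge1}b_jz^j$ with $|b_j|\le B|\theta|$. We look for solutions $u_\pm=z^{(1\pm\theta)/2}v_\pm$, where $v_\pm=\sum_{k\ge0}a_kz^k$ and $a_0=1$. Equation \eqref{e:ODE} becomes the recursion
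\[
k(k\pm\theta)\,a_k=b_1a_{k-1}+\dots+b_ka_0\qquad(k\ge1).
\]
Since $|\theta|\le k+|k\pm\theta|$, it gives
\[
|a_k|\le\epsilon_k\bigl(|a_0|+\dots+|a_{k-1}|\bigr),\qquad
\epsilon_k=\frac Bk+\frac B{|k\pm\theta|}.
\]
As $\sum_{k\geq1}|k\pm\theta|^{-2}\le\sum_{m\in\Z}|m+\alpha|^{-2}<\infty$, we have $\sum\epsilon_k^2\le L^2$ for a constant $L$ depending only on $\alpha$ and $B$. By induction and the Cauchy--Schwarz inequality,
\[
|a_0|+\dots+|a_k|\le(1+\epsilon_1)\cdots(1+\epsilon_k)\le e^{L\sqrt k}.
\]
So $v_\pm$ converge on the unit disk, and $v_\pm$, $v_\pm'$ are bounded on $|z|\le r$ independently of $\theta$ and $b$. The same then holds for $W=v_+'v_--v_+v_-'$.

The Wronskian $u_+'u_--u_+u_-'=\theta v_+v_-+zW$ is constant, and setting $z=0$ shows that it equals $\theta$. Hence $v_+v_-=1-zW/\theta$, and $|v_+v_-|\ge\frac12$ on $|z|\le r$ once $|\theta|$ is large. Let $\phi=\log(v_+/v_-)$ with $\phi(0)=0$. Then $u_+/u_-=z^\theta e^\phi$, and $\phi'=W/(v_+v_-)$ is uniformly bounded. Therefore so is $\phi$.
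\end{proof}

\subsection{Cylinders and exponents}
For the rest of the paper, fix $\rho$, a lift $\hat\rho$ of it to $\SL$, a multiloop $M$ given by Theorem \ref{t:GKM}, and $X\in\T$. We regard $X$ as a complex structure on $S$. Constants implicit in $O(\cdot)$ never depend on $n$.

Apply Theorem \ref{t:JS} to $M$ with any heights, and isotope the loops of $M$ to the middle circles of the cylinders. For some $h>0$, the loops $\ell$ of $M$ then have disjoint neighborhoods with conformal coordinates
\[
A_\ell=\{\zeta\in\C/\Z:|\Im\zeta|<3h\},\qquad \ell=\{\Im\zeta=0\},
\]
in which the differential is $c_\ell^2\,d\zeta^2$ with $c_\ell>0$. Let $q$ be $-4\pi^2$ times this differential, so that
\begin{equation}\label{e:q}
q=c_\ell^2\,\frac{dz^2}{z^2}\quad\text{on $A_\ell$, for either choice of } z=e^{\pm2\pi i\zeta}.
\end{equation}

Choose $\alpha_\ell\in\C$ with $\tr\hat\rho(\ell)=-2\cos\pi\alpha_\ell$. Since $\rho(\ell)$ is loxodromic, $\alpha_\ell\notin\R$. For a positive integer $n$, put $\theta_\ell=\alpha_\ell+2\lfloor nc_\ell/2\rfloor$. Then
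\begin{equation}\label{e:theta}
\tr\hat\rho(\ell)=-2\cos\pi\theta_\ell,\qquad
\theta_\ell=nc_\ell+O(1),\qquad
\theta_\ell\in\alpha_\ell+\Z .
\end{equation}

\subsection{Hypergeometric developing maps}
Let $\til M\subset\til S$ be the preimage of $M$. Each lift of $A_\ell$ to $\til S$ is a strip, which we identify with $\{\zeta\in\C:|\Im\zeta|<3h\}$.

\begin{proposition}\label{p:pants}
For all large $n$, there is a $\rho$-equivariant, locally injective, holomorphic map $f\colon\til S\setminus\til M\to\RS$ such that, on each lift of each $A_\ell$,
\begin{equation}\label{e:normal}
f(\zeta)=\sigma_\pm\Bigl(\exp\bigl(2\pi i\theta_\ell\zeta+\phi_\pm(\zeta)\bigr)\Bigr)
\qquad\text{for } 0<\pm\Im\zeta<h .
\end{equation}
Here $\sigma_\pm\in\PSL$, and $\phi_\pm$ are holomorphic functions of period $1$ on the whole strip $|\Im\zeta|<h$, with $\phi_\pm=O(1)$ and $\phi_\pm'=O(1)$.
\end{proposition}

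\begin{proof}
Let $P$ be a component of $S\setminus M$, and put $r=e^{2\pi h}$. Each of the three ends of $P$ is one half of some $A_\ell$. Give it the coordinate $z=e^{2\pi i\zeta}$ if it is the lower half, and $z=e^{-2\pi i\zeta}$ if it is the upper half. In both cases the end is $1<|z|<r^3$, and we attach the disk $|z|<r^3$ along it. The result is a closed Riemann surface of genus zero. Identify it with $\RS$, with coordinate $x$, so that the centers of the disks are $0,1,\infty$. The inclusion $P\subset\C\setminus\{0,1\}$ is a homotopy equivalence. Write $c_j,\theta_j$ ($j=1,2,3$) for the numbers attached to the three ends, in this order.

Consider the quadratic differentials
\[
Q_1=\frac{dx^2}{x^2(1-x)},\qquad Q_2=\frac{dx^2}{x(1-x)^2},\qquad Q_3=\frac{dx^2}{x(x-1)} .
\]
Each $Q_j$ has a double pole with leading coefficient $1$ at the $j$-th center, and simple poles at the other two. By \eqref{e:q}, $q|_P$ extends over the disks, with double poles of leading coefficients $c_j^2$ at the centers. A quadratic differential on $\RS$ with at most three poles, all simple, is zero. Therefore
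\begin{equation}\label{e:qsum}
q=\sum_j c_j^2Q_j .
\end{equation}

\emph{The monodromy.} Define $V$ by $V(x)\,dx^2=\frac12\sum_j(1-\theta_j^2)Q_j$. Then $u''+\frac12Vu=0$ is the hypergeometric equation in normal form. Its Wronskians are constant, so its monodromy lies in $\SL$. At $0$, $1$ and $\infty$ it has solutions asymptotic to $x^{(1\pm\theta_1)/2}$, $(x-1)^{(1\pm\theta_2)/2}$ and $x^{(1\pm\theta_3)/2}$ respectively. So the monodromy around the $j$-th center has eigenvalues $-e^{\pm\pi i\theta_j}$ and trace $-2\cos\pi\theta_j$. By \eqref{e:theta}, these are the boundary traces of $\hat\rho|_{\pi_1(P)}$, which is irreducible. By Theorem \ref{t:Fricke}, some basis $u_1,u_2$ of solutions has monodromy exactly $\hat\rho|_{\pi_1(P)}$.

Set $f=u_1/u_2$ on the lift of $P$ stabilized by $\pi_1(P)$, and extend it $\rho$-equivariantly to the other lifts. Doing this for every $P$ defines $f$ on $\til S\setminus\til M$.

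\emph{The form near a loop.} We treat the first end of $P$; the argument for the other two is the same. On its disk, write $Q_j=w_j(z)\,dz^2/z^2$. The functions $w_j$ are holomorphic, with $w_1(0)=1$ and $w_2(0)=w_3(0)=0$. The function $\Sch_zx$ is also holomorphic, because $z\mapsto x$ is an injective holomorphic map to $\RS$. None of these functions depends on $n$. By \eqref{e:chain}, we have $2z^2\Sch_zf=1-\theta_1^2-4b(z)$, where
\[
4b=\Bigl(\sum_j\theta_j^2w_j-\theta_1^2\Bigr)+\Bigl(1-\sum_jw_j-2z^2\Sch_zx\Bigr).
\]
Thus $f$ is a quotient of solutions of \eqref{e:ODE} with $\theta=\theta_1$, and $b(0)=0$.

Now \eqref{e:q} and \eqref{e:qsum} say that $\sum_jc_j^2w_j=c_1^2$ identically, while $\theta_j^2=n^2c_j^2+O(n)$. Hence the terms of order $n^2$ in $b$ cancel, and $b=O(n)=O(|\theta_1|)$ on $|z|\le r^2$. Lemma \ref{l:ODE} applies with $R=r^2$. It shows that, on each lift of $1<|z|<r$, the map $f$ is a M\"obius transformation of $z^{\theta_1}e^{\phi(z)}$, where $\phi$ and $\phi'$ are $O(1)$ on $|z|<r$.

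If the end is a lower half, this is \eqref{e:normal} with $\phi_-(\zeta)=\phi(e^{2\pi i\zeta})$. If it is an upper half, we pass to the reciprocal $z^{-\theta_1}e^{-\phi(z)}$ and obtain \eqref{e:normal} with $\phi_+(\zeta)=-\phi(e^{-2\pi i\zeta})$. Both functions are defined for $|\Im\zeta|<h$ and satisfy the stated bounds.
\end{proof}

\section{The proof of Theorem \ref{t:twist}}\label{s:proof}

Let $n$ be large and let $f$ be given by Proposition \ref{p:pants}. We modify $f$ near $\til M$ so that it becomes a developing map on all of $\til S$. Fix a loop $\ell$ of $M$ and one lift of $A_\ell$, and write $\theta=\theta_\ell$, $\alpha=\alpha_\ell$. The stabilizer of this lift is generated by the deck transformation $\gamma\colon\zeta\mapsto\zeta+1$.

\subsection{Step 1: The mismatch along a loop}
Let $D\in\PSL$ be multiplication by $e^{2\pi i\theta}$. It is loxodromic, since $\theta\notin\R$. By \eqref{e:normal} and the equivariance of $f$,
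\begin{equation}\label{e:hol}
\sigma_-D\sigma_-^{-1}=\rho(\gamma)=\sigma_+D\sigma_+^{-1}.
\end{equation}
So $\sigma_-^{-1}\sigma_+$ commutes with $D$. It therefore fixes the attracting and the repelling fixed point of $D$, and is multiplication by some $\kappa\in\C\setminus\{0\}$.

The group $\Z+\Z\theta=\Z+\Z\alpha$ is a lattice, and every complex number lies within $1+|\alpha|$ of it. Applying this to $(\log\kappa)/2\pi i$, we can write
\begin{equation}\label{e:kappa}
\kappa=\exp(2\pi i\theta k+\delta),\qquad k\in\Z,\quad|\delta|\le2\pi(1+|\alpha|).
\end{equation}
We need no bound on $k$.

\subsection{Step 2: Gluing across the loop}
Fix a smooth function $\chi=\chi(\Im\zeta)$, independent of $n$, equal to $0$ for $\Im\zeta\le-h/2$ and to $1$ for $\Im\zeta\ge h/2$. On the strip $|\Im\zeta|<h$, define
\[
T(\zeta)=\zeta+k\chi,\qquad
G(\zeta)=\zeta+\frac{(1-\chi)\,\phi_-(\zeta)+\chi\,(\phi_+(\zeta)+\delta)}{2\pi i\theta},
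\]
and
\[
F(\zeta)=\sigma_-\Bigl(\exp\bigl(2\pi i\theta\,G(T(\zeta))\bigr)\Bigr).
\]
The map $T$ is an orientation-preserving diffeomorphism of the strip that preserves $\Im\zeta$. It is a lift of the $k$-th power of a Dehn twist along $\ell$. The numerator in $G$ has first derivatives $O(1)$, by Proposition \ref{p:pants} and \eqref{e:kappa}, while $\theta=nc_\ell+O(1)$. Hence
\begin{equation}\label{e:G}
\partial G=1+O(1/n),\qquad\bar\partial G=O(1/n).
\end{equation}
In particular, for large $n$, both $G$ and $F$ are orientation-preserving local diffeomorphisms.

For $\Im\zeta\le-h/2$ we have $F=f$ by \eqref{e:normal}. For $\Im\zeta\ge h/2$ we have $T(\zeta)=\zeta+k$, so the periodicity of $\phi_+$ and \eqref{e:kappa} give
\[
F(\zeta)=\sigma_-\Bigl(\kappa\exp\bigl(2\pi i\theta\zeta+\phi_+(\zeta)\bigr)\Bigr)=f(\zeta).
\]
Finally, $T$ and $G$ commute with $\zeta\mapsto\zeta+1$, so $F\circ\gamma=\rho(\gamma)\circ F$ by \eqref{e:hol}.

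Carry out this construction for every loop of $M$, extend $F$ equivariantly to the other lifts of the annuli $|\Im\zeta|<h$, and set $F=f$ elsewhere. We obtain a $\rho$-equivariant orientation-preserving local diffeomorphism $F\colon\til S\to\RS$. It is the developing map of a projective structure $C_n\in\P_\rho$.

\subsection{Step 3: The conformal structure}
The maps $T$ descend to the annuli $|\Im\zeta|<h$ and extend by the identity to a diffeomorphism $T_n$ of $S$. It is a product of powers of Dehn twists along the loops of $M$. Consider
\[
T_n^{-1}\colon X\longrightarrow p(C_n),
\]
using local restrictions of $F$ as conformal charts on the target. Outside the annuli, this map is the identity and $F=f$ is holomorphic on $X$, so the map is conformal. Inside an annulus, it is expressed by
\[
F\circ T^{-1}=\sigma_-\circ\exp(2\pi i\theta\,G).
\]
Its Beltrami coefficient there is $\bar\partial G/\partial G$, which is $O(1/n)$ by \eqref{e:G}. Thus $T_n^{-1}$ is $(1+O(1/n))$-quasiconformal, and $d_\T(T_n\cdot p(C_n),X)=O(1/n)$. This proves Theorem \ref{t:twist}, and with it Theorem \ref{t:main}. \qed

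\end{document}
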